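# Bosonic behavior of entangled fermions from finitely many moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bosonic quality of $N$ composites, each made of two entangled fermions, is measured by the normalization ratio $\chi_{N+1}/\chi_N$. Tight bounds on this ratio are known in terms of the single-fermion purity $P$ and the largest Schmidt coefficient, but they leave a finite gap when $NP$ is of order one. We obtain the tight bounds for any number $k$ of prescribed power sums of the Schmidt coefficients, together with any number of prescribed largest coefficients. We also determine how fast the gap closes, with upper and lower estimates that agree up to absolute constants in the prefactor and the exponent. An exact evaluation of the ratio involves $N+1$ power sums. For states with ratio at least $1/2$, a number of order $\min\{(N^2P)^{1/5},N^{1/3}\}$ is sufficient, and in the worst case necessary, to reach a fixed small accuracy.

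## I. Introduction

Atoms, excitons and molecules are routinely described as bosons, although they are built from fermions. The description works as long as the constituents of different composites rarely compete for the same single-particle state. How much must one know about the internal wavefunction of a composite to predict the effect of this competition?

For composites of two fermions, or *cobosons*, the effect is captured by the ratio $\chi_{N+1}/\chi_N$ of the normalization factors of many-coboson states [1,2]. Law related this ratio to the entanglement between the constituents [2]. Chudzicki, Oke and Wootters bounded it by the purity $P$ of a single fermion [3], and Tichy, Bouvrie and Mølmer found the optimal bounds in $P$ [4]. The latter authors then obtained the optimal bounds when the largest Schmidt coefficient $\lambda_1$ is known as well [5]. To our knowledge, these are the strongest bounds available.

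The bounds in $P$ merge for $N^2P\ll1$, but not for $NP\sim1$, where Pauli blocking becomes important. It was proposed in [4] to prescribe the third and higher power sums of the Schmidt coefficients. The problem was left open there, because the operations used in the proof do not conserve these quantities.

Here we solve this problem at every order (Theorem 1), with the bounds of [4,5] as the second-order cases. We then bound the remaining gap by an explicit expression in the given power sums (Theorem 2), and find its worst-case rate of decay (Theorem 3). At $P\sim1/N$, the number of power sums needed grows as $N^{1/5}$.

The multiplicity patterns of our extremal states are classical. Ursell showed that they extremize the next power sum [6]; see [7] for a modern treatment and [8] for an application to entanglement detection. The new step is an identity for the response of the normalization ratio, a quotient of polynomials of high degree, to a change that conserves the known power sums. This identity shows that the same states extremize the ratio, and it reduces the size of the gap to a question of polynomial approximation.

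Section II fixes the notation. Section III states the results, which we discuss in Sections IV and V. All proofs are given in the Appendices.

## II. Many-coboson states

### A. Normalization factor and power sums

In the Schmidt basis, a coboson is created by

$$
\hat c^\dagger=\sum_{j=1}^S\sqrt{\lambda_j}\,\hat a_j^\dagger\hat b_j^\dagger,\qquad \lambda_1\ge\lambda_2\ge\dots\ge0,\qquad\sum_j\lambda_j=1 .
$$

Identical constituents lead to the same form [4]. The vector $(\hat c^\dagger)^N|0\rangle/\sqrt{N!}$ has squared norm

$$
\chi_N=N!\,e_N(\vec\lambda),\qquad e_N(\vec\lambda)=\sum_{|A|=N}\lambda^A,\qquad \lambda^A=\prod_{j\in A}\lambda_j ,
$$

where $A$ runs over sets of Schmidt modes.

The power sums $M(m)=\sum_j\lambda_j^m$ are the traces of the powers of the single-fermion density matrix, so they can be obtained without diagonalizing it. We have $M(1)=1$ and $M(2)=P$. By Newton's identities, $\chi_N$ is a polynomial in $M(1),\dots,M(N)$.

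### B. Normalization ratio and known bounds

We write $R=\chi_{N+1}/\chi_N$, and set $R=0$ if $\chi_N=0$. In the normalized $N$-coboson state, the expectation value of $[\hat c,\hat c^\dagger]$ is $2R-1$ [2]. Ideal bosons thus have $R=1$. Counting terms gives

$$
R=\frac1{e_N}\sum_{|A|=N}\lambda^A\sum_{j\notin A}\lambda_j ,\tag{1}
$$

which is the mean weight of the unoccupied modes. The results of [3,4] imply

$$
1-NP\le R\le1-\frac{NP}{1+(N-1)\sqrt P}.\tag{2}
$$

When $N^2P\gg1$, the two sides of (2) disagree already on the order of magnitude of $1-R$.

## III. Tight bounds at every order

### A. Extremal entangled states

Suppose that $M(1),\dots,M(k)$ are known, together with the $\ell\ge0$ largest Schmidt coefficients. Let $V_S$ be the set of ordered distributions with $S$ entries, zeros allowed, that match these data. The remaining $S-\ell$ coefficients are called *free*. They lie in $[0,b]$, where $b=\lambda_\ell$ if $\ell\ge1$ and $b=1$ if $\ell=0$.

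List the free coefficients in increasing order, and write $u^{\times m}$ for $m$ copies of $u$. We define two patterns:

$$
\begin{aligned}
\text{upper:}&\quad\big(u_1^{\times m_1},\,u_2,\,u_3^{\times m_3},\,u_4,\dots\big),\\
\text{lower:}&\quad\big(0^{\times m_0},\,u_1,\,u_2^{\times m_2},\,u_3,\dots\big).
\end{aligned}\tag{3}
$$

Each pattern has $k$ groups, with values $u_1\le\dots\le u_k$, apart from the leading zeros of the lower pattern. Groups of arbitrary size alternate with groups of at most one coefficient, and any group may be empty. If the $k$th group is of the single-coefficient kind, any number of copies of $b$ may follow as group $k+1$.

For given multiplicities, the $k$ known power sums provide $k$ equations for $u_1,\dots,u_k$.

### B. Normalization ratio for extremal states

**Theorem 1.** *A nonempty set $V_S$ contains exactly one distribution $\vec\lambda^+$ with the upper pattern and exactly one distribution $\vec\lambda^-$ with the lower pattern. For every $\vec\lambda\in V_S$ and every $N\ge1$,*

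$$
\chi_N^-\le\chi_N\le\chi_N^+,\qquad R^-\le R\le R^+,\tag{4}
$$

*where the superscripts denote the values for $\vec\lambda^\pm$. The lower bounds do not depend on $S$, and the upper bounds are nondecreasing in $S$. Their limits for $S\to\infty$ are the optimal bounds without a restriction on the Schmidt rank, and they also hold for states of infinite rank.*

The extremal states do not depend on $N$. By uniqueness, any solution of the moment equations with one of the patterns (3) is the corresponding extremal state.

We call $[R^-,R^+]$ the *window*. The windows are nested as $k$ grows, and shrink to a point at $k=N+1$ at the latest.

### C. Width of the window

The width can be bounded without constructing the extremal states.

**Theorem 2.** *Let $k<N$, $0<r\le1$ and $\rho=r/(N+1)$. Let $q(x)=\sum_iq_ix^i$ be a real polynomial of degree at most $(k-1)/2$ with $q(-\rho)=1$. Then, for every $S$,*

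$$
R^+-\max(R^-,r)\le\frac1{r^2}\left(\frac{N+1}{N-k}\right)^3\sum_{i,j}q_iq_j\,M(i+j+1).\tag{5}
$$

If $NP<1$, the choice $r=1-NP$ makes the left side the full width, by (2). Optimizing the right side over $q$ means minimizing a quadratic form under one linear constraint.

To describe the worst case, we consider pairs of states that satisfy three conditions:

- They have the same $M(1),\dots,M(k)$.
- Their purity is at most $P$.
- Both have $R\ge1/2$. This is automatic when $NP\le1/2$.

Let $\omega_k(N,P)$ be the supremum of the difference between the normalization ratios of such a pair. Define

$$
\mu=\min(1,NP),\qquad
t=\max\left\{\Big(\frac k{N^2P}\Big)^{1/4},\Big(\frac kN\Big)^{1/2}\right\},\qquad
E=k\operatorname{arsinh}t .\tag{6}
$$

**Theorem 3.** *There are absolute constants $c,C>0$ such that, for all $0<P\le1$ and $3\le k\le(N-1)/2$,*

$$
c\,\mu\,e^{-CE}\le\omega_k(N,P)\le300\,\mu\,e^{-E/6}.\tag{7}
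$$

*The lower estimate remains true if the two states must also have the same $\lambda_1$. For the same range of $k$, with no condition on the purity or on $R$, every $0<r\le1$ gives*

$$
R^+-R^-\le r+\frac{32}{r^2}\exp\left[-\frac{2k}3\operatorname{arsinh}\sqrt{\frac{rk}{4(N+1)}}\,\right].\tag{8}
$$

## IV. Illustration and interpretation of the bounds

### A. Second and third order

For $k=2$ and $\ell=0$, the patterns (3) are the peaked and uniform distributions of [4]. For $k=2$ and $\ell=1$, they are the maximizing and minimizing distributions of [5].

The first new case is $k=3$. We take $\ell=0$ and $P<1$.

*Upper bound.* The top group of $\vec\lambda^+$ has value at least $P$, so its size is at most $1/P$. As $S\to\infty$, the bottom group therefore dissolves into infinitesimal coefficients, with some total weight $\gamma$. There remain one coefficient $u$ and $m\ge1$ coefficients $v\ge u$, with

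$$
u^2+mv^2=P,\qquad u^3+mv^3=M(3),\qquad\gamma=1-u-mv .
$$

With $\theta=u/v$, we have $P^3/M(3)^2=(m+\theta^2)^3/(m+\theta^3)^2$. This expression increases strictly from $m$ to $m+1$ on $0\le\theta\le1$. Hence we may take $m=\lfloor P^3/M(3)^2\rfloor$, and $\theta$ is then unique. The optimal upper bound is

$$
\chi_N^+=N!\,[z^N]\;e^{\gamma z}(1+uz)(1+vz)^m ,\tag{9}
$$

where $[z^N]$ extracts the coefficient of $z^N$.

*Lower bound.* The nonzero entries of $\vec\lambda^-$ are $(u_1,u_2^{\times m'},u_3)$ for an integer $m'\ge0$. With $a_p=M(p)-m'u_2^p$, the moment equations become

$$
a_1^3-3a_1a_2+2a_3=0,\qquad u_{1,3}=\tfrac12\Big(a_1\mp\sqrt{2a_2-a_1^2}\Big).
$$

The first equation is cubic in $u_2$. Any solution with $0\le u_1\le u_2\le u_3$ gives the optimal lower bound

$$
\chi_N^-=N!\,[z^N]\;(1+u_1z)(1+u_2z)^{m'}(1+u_3z).\tag{10}
$$

### B. Limit of many particles

For $\gamma>0$, expression (9) is $\gamma^N$ times a polynomial in $N$. As $N\to\infty$, we thus have

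$$
R^+\to\gamma\le1-\frac{P^2}{M(3)}\le1-\sqrt P .
$$

The two inequalities follow from the Cauchy–Schwarz inequality and from $M(3)\le P^{3/2}$. The limiting value $1-\sqrt P$ of (2) is therefore reached only if the third power sum is maximal.

No fixed order suffices for large $N$, however. If $k$ is fixed and $N^2P\ge1$, then $E$ is bounded. By (7), the worst-case window is then of order $\min(1,NP)$, even if $\lambda_1$ is known. In particular, this limits the bounds of [5].

Theorem 3 also tells us which order is needed. Let $k_\varepsilon$ be the least $k$ with $\omega_k\le\varepsilon\mu$. Put $\mathcal L=\ln(1/\varepsilon)$ and $K=\min(N,N^2P)$. There are absolute constants $C_0,c_0>0$ such that, whenever $C_0\le\mathcal L\le c_0K$,

$$
k_\varepsilon\asymp\min\Big\{(N^2P)^{1/5}\,\mathcal L^{4/5},\;N^{1/3}\,\mathcal L^{2/3}\Big\}.\tag{11}
$$

Here $\asymp$ means equality up to absolute constant factors.

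To derive (11), note that $t\le1$ for $k\le K$, so that $E\asymp kt$. The right side of (11) is the solution $k_0$ of $kt=\mathcal L$, and it obeys $\mathcal L\le k_0\le c_0^{2/3}K$. Since $kt$ grows at least as fast as $k^{5/4}$, the claim follows from (7) at a large and at a small constant multiple of $k_0$.

For arbitrary states, (8) with $r=\varepsilon/2$ shows that

$$
k=O\big((N/\varepsilon)^{1/3}\ln^{2/3}(2/\varepsilon)\big)
$$

power sums determine $R$ to within $\varepsilon$. If this value exceeds $(N-1)/2$, one simply uses $k=N+1$.

The exponents have a simple origin. Pauli blocking sets in for coefficients of size $1/N$, whereas high power sums are dominated by the largest coefficients. A fixed fraction of $k$ power sums can be spent on removing the largest coefficients one by one. The remaining coefficients are then at most of order

$$
\beta=\min\big(1/k,\sqrt{P/k}\big).\tag{12}
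$$

Polynomials of degree $k$ resolve distances $\beta/k^2$ near the end of $[0,\beta]$. The window starts to close when $\beta/k^2$ reaches $1/N$.

## V. Conclusions and Outlook

We have found the optimal bounds on $\chi_N$ and $\chi_{N+1}/\chi_N$ for any number of known power sums. The criterion $N^2P\ll1$ of [4] extends to the statement that an order $k\gg(N^2P)^{1/5}$ determines the normalization ratio of any state with $R\ge1/2$. The exponent $1/5$ cannot be lowered in the range $P\lesssim N^{-1/3}$. Beyond that range, the optimal order is $N^{1/3}$.

Since $\chi_N$ is the probability that $N$ samples from $\vec\lambda$ are all different, the results also apply to the birthday problem with unequal probabilities. There, $M(m)$ is the probability that $m$ samples coincide.

We have not optimized the constants in (7), and we have assumed that the power sums are known exactly. For general $k$, the multiplicities in (3) are fixed only implicitly. It would be useful to have a fast method to find them, and to extend the analysis to noisy data.

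## Appendix A: Proof of the bounds and their tightness

### 1. Raising and lowering operations

Select $k+1$ free coefficients $y_1\le\dots\le y_{k+1}$, and put $y_0=0$ and $y_{k+2}=b$. Let

$$
Q(x)=\prod_{i=1}^{k+1}(y_i-x),\qquad\Lambda=Q(0)=\prod_{i=1}^{k+1}y_i .
$$

A *shift* replaces the selected coefficients by the roots of $Q+\epsilon$. It adds $\epsilon$ to $\Lambda$ and conserves the other elementary symmetric polynomials of the $y_i$. By Newton's identities, it conserves $M(1),\dots,M(k)$ and adds $(k+1)\epsilon$ to $(-1)^kM(k+1)$. For $k=2$, the operations of [4] are the largest possible shifts. We write $\partial_\Lambda$ for the derivative along a shift.

Call the selection

- *raisable* if $y_i<y_{i+1}$ for all odd $i\le k+1$;
- *lowerable* if $y_i<y_{i+1}$ for all even $i$ with $0\le i\le k+1$.

For a raisable selection, choose $w_i\in(y_i,y_{i+1})$ for each odd $i$. Then $Q(w_i)<0$. For small $\epsilon>0$, the polynomial $Q+\epsilon$ is negative at the $w_i$ and positive at $y_1,\dots,y_{k+1}$. This gives $k+1$ sign changes, so all its roots lie in $[0,b]$.

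For a lowerable selection, the same argument applies to $Q-\epsilon$ with even $i$. Thus small shifts in the respective direction stay in $V_S$.

### 2. Distributions that cannot be raised or lowered

For $\ell=0$, the patterns and their uniqueness go back to [6,7]. We give a direct proof that includes the cap $b$.

**Lemma 1.** *Of two different members of $V_S$, one has a raisable selection and the other has a lowerable selection.*

*Proof.* Let $x_j$ and $x_j'$ be their free coefficients in increasing order. Whenever $x_j\ne x_j'$, let $I_j$ be the open interval between the two, and give it the sign of $x_j'-x_j$.

If $i<j$ and the signs are opposite, then $I_i$ lies to the left of $I_j$. For signs $(+,-)$ this follows from $x_i'\le x_j'$, and for $(-,+)$ from $x_i\le x_j$.

Suppose that the sequence of signs changes at most $k-1$ times. Placing a simple zero between consecutive runs of equal signs, we obtain a polynomial $p$ of degree at most $k-1$ that has the sign of $I_j$ on each $I_j$. Then

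$$
\sum_j\int_{x_j}^{x_j'}p(x)\,dx>0 .
$$

But this sum vanishes, because the first $k$ power sums agree.

Hence there are indices $j_1<\dots<j_{k+1}$ with alternating signs. Exchanging $x$ and $x'$ if necessary, assume that the first sign is positive. For odd $i\le k$,

$$
x_{j_i}<x'_{j_i}\le x'_{j_{i+1}}<x_{j_{i+1}} .
$$

If $k+1$ is odd, we also have $x_{j_{k+1}}<x'_{j_{k+1}}\le b$. So these indices give a raisable selection of $x$.

For even $i$, the same inequalities hold with $x$ and $x'$ exchanged, and $x'_{j_1}>x_{j_1}\ge0$. So the same indices give a lowerable selection of $x'$. ∎

**Lemma 2.** *A distribution has no raisable selection if and only if it has the upper pattern. It has no lowerable selection if and only if it has the lower pattern.*

*Proof.* Suppose that a distribution with the upper pattern has a raisable selection. We claim that $y_i$ lies in a group numbered at least $i$. This holds for $i=1$. If $y_i$ lies in group $i$, then $y_{i+1}$ lies in a later group. For odd $i$ the reason is $y_i<y_{i+1}$, and for even $i$ the group has only one member. If $y_i$ lies beyond group $i$, so does $y_{i+1}$.

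Thus $y_{k+1}$ lies in group $k+1$. This forces $k$ to be even and $y_{k+1}=b$, which contradicts raisability.

Conversely, suppose that there is no raisable selection. Form groups in increasing order, alternately taking all remaining copies of the smallest remaining value and a single coefficient. If coefficients remain after $k$ groups, select one from each group and the smallest remaining one. This selection is raisable unless $k$ is even and all remaining coefficients equal $b$. So the distribution has the upper pattern.

For the lower pattern, collect all zeros in group 0. Lowerability requires $y_1>0$, and both arguments apply with the parities exchanged. ∎

Call a continuous function on $V_S$ *monotone* if it is nondecreasing in $\Lambda$ along all the small shifts above.

**Lemma 3.** *The distributions $\vec\lambda^\pm$ exist and are unique. Every monotone function $\Phi$ satisfies $\Phi(\vec\lambda^-)\le\Phi(\vec\lambda)\le\Phi(\vec\lambda^+)$ on $V_S$.*

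*Proof.* The set $V_S$ is compact. Among the maximizers of $\Phi$, choose one with the largest value of $(-1)^kM(k+1)$. It has no raisable selection, since a shift would give another maximizer with a larger value. By Lemma 2 it has the upper pattern. By Lemma 1, at most one member of $V_S$ has no raisable selection.

The argument for the minimum is the same. Taking $\Phi$ constant proves existence. ∎

### 3. Normalization ratio under the operations

Let $B$ be a finite list of nonnegative numbers with sum at most one. For $e_n(B)>0$, put $f_n=e_n(B)/e_{n-1}(B)$ and $f_{n+1}=e_{n+1}(B)/e_n(B)$.

**Lemma 4.** *For $n\ge1$,*

$$
f_n\le\frac1n,\qquad\frac{f_n}{n+1}\le f_n-f_{n+1}\le\frac1{n^2}.\tag{A1}
$$

*Proof.* Newton's inequalities [9] imply $(n+1)f_{n+1}\le nf_n$. Together with $f_1\le1$, this gives the first two claims.

The last claim follows from the nonnegativity of the norm of the component of $\hat c|n\rangle$ orthogonal to $|n-1\rangle$, computed in [2]. For a direct proof, denote the entries of $B$ by $\lambda_j$ and put $F_A=\sum_{j\notin A}\lambda_j$. Counting terms gives

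$$
\sum_{|A|=n-1}\lambda^AF_A=ne_n,\qquad
\sum_{|A|=n-1}\lambda^AF_A^2=e_1e_n+(n^2-1)e_{n+1}.
$$

The Cauchy–Schwarz inequality yields $n^2f_n\le e_1+(n^2-1)f_{n+1}\le1+n^2f_{n+1}$. ∎

The next lemma is the basis of all three theorems. Define

$$
\sigma=\frac1{N-k},\qquad
W_\rho=\prod_{i=1}^{k+1}\frac1{\rho+y_i}\;\sum_{i=1}^{k+1}\frac1{\rho+y_i}.
$$

**Lemma 5.** *Let $k<N$, $\chi_{N+1}>0$ and all $y_i>0$. For every $0<\rho\le R/(N+1)$,*

$$
\Big(\frac R{N+1}\Big)^2W_\sigma\;\le\;\partial_\Lambda R\;\le\;(N+1)\,\sigma^3\,W_\rho .\tag{A2}
$$

*Proof.* Let $B_0$ be the list of all unselected coefficients. Obtain $B_i$ from $B_{i-1}$ by appending $y_i$, so that $B_{k+1}=\vec\lambda$. Put

$$
n_i=N-k+i-1,\qquad s_i=f_{n_i}(B_{i-1}),\qquad s_i'=f_{n_i+1}(B_{i-1}).
$$

These quantities are defined for $i\le k+1$, because $B_{i-1}$ has at least $n_i$ positive entries. We also have $s_{k+2}=R/(N+1)$.

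The recursion $e_n(B_i)=e_n(B_{i-1})+y_ie_{n-1}(B_{i-1})$ gives

$$
\begin{aligned}
e_{n_i}(B_i)&=(s_i+y_i)\,e_{n_i-1}(B_{i-1}),\\
e_{n_i+1}(B_i)&=s_i(s_i'+y_i)\,e_{n_i-1}(B_{i-1}).
\end{aligned}
$$

Iterating the first equation, and dividing the second by the first, we obtain

$$
e_N(\vec\lambda)=e_{N-k-1}(B_0)\prod_{i=1}^{k+1}(s_i+y_i),\qquad
s_i-s_{i+1}=\frac{s_i(s_i-s_i')}{s_i+y_i}.\tag{A3}
$$

A shift changes only the top elementary symmetric polynomial of the selection. Hence

$$
\partial_\Lambda e_n(\vec\lambda)=e_{n-k-1}(B_0).\tag{A4}
$$

The quotient rule gives $\partial_\Lambda R=(N+1)(s_1-s_{k+2})\,e_{N-k-1}(B_0)/e_N(\vec\lambda)$. With (A3), this becomes the identity

$$
\partial_\Lambda R=(N+1)\prod_{i=1}^{k+1}\frac1{s_i+y_i}\;\sum_{i=1}^{k+1}\frac{s_i(s_i-s_i')}{s_i+y_i}.\tag{A5}
$$

By (A1) and (A3), the $s_i$ decrease with $i$, so $R/(N+1)\le s_i\le\sigma$. Since $N-k\le n_i\le N$ for $i\le k+1$, (A1) also gives $s_i/(N+1)\le s_i-s_i'\le\sigma^2$. Inserting these estimates in (A5) proves (A2). ∎

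**Proof of Theorem 1.** Each $\chi_n$ is monotone by (A4), where $e_j=0$ for $j<0$.

The ratio $R$ is continuous on $V_S$. Indeed, the largest index in a set of $N+1$ modes exceeds $N$, so $R\le(N+1)\sum_{j>N}\lambda_j$. This bound tends to zero wherever $\chi_N$ does.

For $k\ge N$, the denominator $\chi_N$ is constant on $V_S$, so $R$ is monotone. For $k<N$, note that $\chi_{N+1}$ is affine and nonnegative along a shift. It either vanishes identically, or it is positive in the interior of the parameter interval. All $y_i$ are positive in that interior, so Lemma 5 shows that $R$ is monotone. Lemma 3 now gives (4).

Appending a zero maps $V_S$ into $V_{S+1}$ and preserves the lower pattern. This proves the claims about the dependence on $S$.

Finally, consider a state of infinite rank. Choose $k$ of its free coefficients with distinct values in $(0,b)$. The Jacobian of $M(1),\dots,M(k)$ with respect to them is a nonzero multiple of a Vandermonde determinant. By the inverse function theorem, we can delete a sufficiently distant tail and restore the power sums by a small change of these $k$ coefficients. The state is thus an $\ell^1$ limit of members of the sets $V_S$, and (4) passes to the limit. ∎

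## Appendix B: Upper estimates of the width

We combine Lemma 5 with two standard tools. One is the polynomial argument behind error bounds for Gauss quadrature [10]. The other is the removal of outlying eigenvalues in the analysis of conjugate gradients [11]. Spielman and Woo used the latter to derive a cube-root iteration count from a trace bound [12].

**Proof of Theorem 2.** Let $J(\vec\lambda)=\sum_j\lambda_j^2/(\rho+\lambda_j)$. We have

$$
\frac{x^2}{\rho+x}=x-\rho+\frac{\rho^2}{\rho+x},\qquad
\partial_\Lambda\prod_i(\rho+y_i)=1 .
$$

It follows that

$$
\partial_\Lambda J=\rho^2\,\partial_\rho\,\partial_\Lambda\ln\prod_i(\rho+y_i)=-\rho^2W_\rho .
$$

Put $\alpha=(N+1)\sigma^3/\rho^2=r^{-2}[(N+1)/(N-k)]^3$. The function $-\alpha J-\max(R,r)$ is monotone. Where $R\ge r$, this follows from (A2), and elsewhere from $W_\rho>0$. By Lemma 3,

$$
\max(R^+,r)-\max(R^-,r)\le\alpha\,\big[J(\vec\lambda^-)-J(\vec\lambda^+)\big].
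$$

Because $q(-\rho)=1$, the function $x^2[1-q(x)^2]/(\rho+x)$ is a polynomial of degree at most $k$. Its sums over $\vec\lambda^-$ and over $\vec\lambda^+$ agree. We subtract it from both terms $J$ and drop the nonnegative remainder for $\vec\lambda^+$. This gives

$$
R^+-\max(R^-,r)\le\alpha\sum_j\frac{(\lambda_j^-)^2\,q(\lambda_j^-)^2}{\rho+\lambda_j^-}.\tag{B1}
$$

The last sum is at most $\sum_j\lambda_j^-q(\lambda_j^-)^2=\sum_{i,j}q_iq_jM(i+j+1)$. ∎

**Proof of the upper estimates in Theorem 3.** Put

$$
D=\lfloor(k-1)/2\rfloor,\qquad m=\lfloor D/2\rfloor,\qquad d=\lceil D/2\rceil .
$$

For $k\ge3$, we have $m+1\ge k/4$ and $d\ge k/6$. Order $\vec\lambda^-$ decreasingly, and let its purity be at most $P$. With $\beta$ from (12),

$$
\lambda^-_{m+1}\le\min\Big(\frac1{m+1},\sqrt{\frac P{m+1}}\Big)\le4\beta .
$$

Let $T_d$ be the Chebyshev polynomial of degree $d$, and choose

$$
q(x)=\frac{T_d\big(1-x/(2\beta)\big)}{T_d\big(1+\rho/(2\beta)\big)}\prod_{j=1}^m\frac{\lambda_j^--x}{\lambda_j^-+\rho}.
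$$

This polynomial has degree $D$, equals one at $-\rho$, and vanishes at the $m$ largest coefficients. At every other coefficient, the product and the numerator $T_d$ have modulus at most one. Since $T_d(1+2w)=\cosh(2d\operatorname{arsinh}\sqrt w)$, we obtain for all $j$

$$
q(\lambda_j^-)^2\le4\exp\Big[-\frac{2k}3\operatorname{arsinh}\sqrt{\frac\rho{4\beta}}\,\Big].
$$

Moreover, $J(\vec\lambda^-)\le\min(1,P/\rho)$, and $\alpha\le8/r^2$ for $k\le(N-1)/2$. Hence (B1) gives

$$
R^+-\max(R^-,r)\le\frac{32}{r^2}\min\Big(1,\frac P\rho\Big)\exp\Big[-\frac{2k}3\operatorname{arsinh}\sqrt{\frac\rho{4\beta}}\,\Big].\tag{B2}
$$

This bound is uniform in $S$. The choice $P=1$, for which $\beta=1/k$, gives (8).

For (7), take $r=1/2$. Since $N\ge7$, we have $P/\rho\le\frac{16}7NP$. From $t^2=1/(N\beta)$ we get $\sqrt{\rho/(4\beta)}\ge t/4$, and concavity gives $\operatorname{arsinh}(t/4)\ge\frac14\operatorname{arsinh}t$. The right side of (B2) is therefore at most $128\cdot\frac{16}7\,\mu\,e^{-E/6}\le300\,\mu\,e^{-E/6}$. ∎

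## Appendix C: States with equal power sums and different ratios

We now prove the lower estimate in (7). Divided-difference weights are a standard way to match moments; see, for example, [13]. Here the multiplicities must be integers and the purity is limited. We therefore move groups of coefficients continuously, with group sizes adapted to these weights.

### 1. A deformation that conserves the power sums

Let $\Xi$ consist of the $k+1$ smallest elements of

$$
\{1,2,\dots,8\}\cup\{9,16,25,\dots\}.
$$

These are the squares together with the six numbers $2,3,5,6,7,8$. All elements of $\Xi$ are at most $(k+1)^2$. Below, $\xi$ and $\eta$ range over $\Xi$. Using $\eta\le2\xi|\eta-\xi|$ for $\eta\ne\xi$, we have

$$
\sum_\eta\frac1\eta<4,\qquad\sum_{\eta\ne\xi}\frac1{|\eta-\xi|}\le8\xi .\tag{C1}
$$

There is an absolute constant $c_1>0$ such that

$$
\prod_{\eta\ne\xi}\Big|1-\frac\xi\eta\Big|\ge c_1\xi^6 .\tag{C2}
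$$

For $\xi\le8$, each factor with $\eta\le8$ is at least $1/8$, and the remaining factors have a product of at least $\prod_{i\ge3}(1-8/i^2)>0$.

For $\xi=j^2\ge9$, let $n^2$ be the largest square in $\Xi$. The squares contribute

$$
\prod_{i\le n,\;i\ne j}\Big|1-\frac{j^2}{i^2}\Big|=\frac{(n-j)!\,(n+j)!}{2\,(n!)^2}\ge\frac12 .
$$

Each of the six other factors is at least $\xi/8-1\ge\xi/72$. This proves (C2).

Set

$$
\kappa=\frac1{32},\qquad L=\kappa N\mu,\qquad h=\kappa\min\Big(\frac1N,\frac\beta{k^2}\Big),\qquad Z=\prod_\eta\eta .
$$

For each $\xi$, take $m_\xi=\lceil L/\xi^3\rceil$ Schmidt coefficients equal to $hz_\xi(\tau)$, where

$$
m_\xi\frac{dz_\xi}{d\tau}=\frac{LZ}{\prod_{\eta\ne\xi}(z_\eta-z_\xi)},\qquad z_\xi(0)=\xi .\tag{C3}
$$

A divided difference on $k+1$ nodes annihilates polynomials of degree below $k$. Thus (C3) conserves $\sum_\xi m_\xi z_\xi^p$ for $1\le p\le k$.

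Consider the box in which $|z_\xi-\xi|\le1/(24\xi^2)$ for all $\xi$. Inside it, (C1) gives

$$
\prod_{\eta\ne\xi}\frac{|z_\eta-z_\xi|}{|\eta-\xi|}\ge1-\sum_{\eta\ne\xi}\frac{\xi^{-2}+\eta^{-2}}{24\,|\eta-\xi|}\ge\frac12 .
$$

With (C2) and $L/m_\xi\le\xi^3$, this implies $|dz_\xi/d\tau|\le2/(c_1\xi^2)$. The solution therefore exists and stays in the box for $0\le\tau\le\tau_0=c_1/48$.

### 2. Completion to a normalized distribution

The total weight and the purity of the moving coefficients are conserved, so we may evaluate them at $\tau=0$. For $k\ge3$,

$$
\begin{aligned}
h\sum_\xi m_\xi\xi&\le4hL+3hk^3\le4\kappa^2+3\kappa<\tfrac18,\\
h^2\sum_\xi m_\xi\xi^2&\le4h^2L+5h^2k^5\le(4\kappa^3+5\kappa^2)P<\tfrac P{100}.
\end{aligned}
$$

Every moving coefficient stays below $2hk^2\le\sqrt P/16$.

Add one fixed coefficient $\sqrt P/8$. The remaining weight is at least $3/4$. Divide it equally among fixed coefficients of size at most $\min(P/8,1/(4N))$.

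The resulting distributions $\vec\lambda(\tau)$ all have the same $M(1),\dots,M(k)$ and the same $\lambda_1=\sqrt P/8$. Their purity is below $P$. Any $N$ occupied modes block at most weight $1/4$ among the small fixed coefficients. By (1), $R\ge1/2$ for all $\tau\in[0,\tau_0]$.

### 3. Change of the normalization ratio

Select one coefficient from each moving group. Along a shift of this selection, $\partial_\Lambda y_i=1/\prod_{j\ne i}(y_j-y_i)$. Since $R$ is symmetric, its partial derivatives agree within each group. Comparison with (C3) yields

$$
\frac{dR}{d\tau}=LZh^{k+1}\,\partial_\Lambda R .
$$

Put $a=\sigma/h$. We use three elementary estimates:

- $R/(N+1)\ge\sigma/4$, because $\sigma\le2/(N+1)$.
- $\sigma+y_1\le3\sigma$, because $h\le1/N\le\sigma$.
- $\prod_\eta(a+z_\eta)\le2\prod_\eta(a+\eta)$, by (C1) and the definition of the box.

Keeping only the first term of the sum in $W_\sigma$, the lower bound in (A2) gives

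$$
\frac{dR}{d\tau}\ge\frac{L\sigma}{96}\prod_\eta\Big(1+\frac a\eta\Big)^{-1}\ge\frac{\kappa\mu}{96}\prod_\eta\Big(1+\frac a\eta\Big)^{-1}.\tag{C4}
$$

It remains to bound the product. The squares in $\Xi$ are at most $k^2$, and each of the at most six other factors is below $1+a$. With $w=\sqrt a/k$,

$$
\begin{aligned}
\sum_\eta\ln\Big(1+\frac a\eta\Big)&\le7\sum_{j=1}^k\ln\Big(1+\frac a{j^2}\Big)\le7\int_0^k\ln\Big(1+\frac a{x^2}\Big)dx\\
&=7k\Big[\ln(1+w^2)+2w\arctan\frac1w\Big]\le42\,k\operatorname{arsinh}w .
\end{aligned}
$$

The last step uses $\ln(1+w^2)\le2\operatorname{arsinh}w$ and $w\arctan(1/w)\le\min(1,\pi w/2)\le2\operatorname{arsinh}w$.

The definitions of $h$ and $t$ give $a\le64\max(1,k^2t^2)$, so $w\le8\max(1/k,t)$. By concavity, $k\operatorname{arsinh}w\le8(1+E)$. Integrating (C4), we obtain

$$
R\big(\vec\lambda(\tau_0)\big)-R\big(\vec\lambda(0)\big)\ge\frac{\kappa\tau_0}{96}\,\mu\,e^{-336(1+E)} .
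$$

This is the lower estimate in (7), for two states that also share $\lambda_1$. The proof of Theorem 3 is complete. ∎

## References

[1] M. Combescot, X. Leyronas, and C. Tanguy, Eur. Phys. J. B **31**, 17 (2003).

[2] C. K. Law, Phys. Rev. A **71**, 034306 (2005).

[3] C. Chudzicki, O. Oke, and W. K. Wootters, Phys. Rev. Lett. **104**, 070402 (2010).

[4] M. C. Tichy, P. A. Bouvrie, and K. Mølmer, *Bosonic behavior of entangled fermions*, Phys. Rev. A **86**, 042317 (2012); arXiv:1208.5985.

[5] M. C. Tichy, P. A. Bouvrie, and K. Mølmer, *How bosonic is a pair of fermions?*, Appl. Phys. B **117**, 785 (2014); arXiv:1310.8488.

[6] H. D. Ursell, *Inequalities between sums of powers*, Proc. London Math. Soc. (3) **9**, 432 (1959).

[7] J. Acevedo, G. Blekherman, S. Debus, and C. Riener, *The wonderful geometry of the Vandermonde map*, arXiv:2303.09512. This work also reviews the related results of Arnold, Givental and Kostov.

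[8] X.-D. Yu, S. Imai, and O. Gühne, Phys. Rev. Lett. **127**, 060504 (2021); arXiv:2103.06897.

[9] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities*, 2nd ed. (Cambridge University Press, 1952).

[10] G. H. Golub and G. Meurant, *Matrices, Moments and Quadrature with Applications* (Princeton University Press, 2010).

[11] O. Axelsson and G. Lindskog, Numer. Math. **48**, 499 (1986).

[12] D. A. Spielman and J. O. Woo, *A note on preconditioning by low-stretch spanning trees*, arXiv:0903.2816.

[13] W. Kong and G. Valiant, *Spectrum estimation from samples*, Ann. Statist. **45**, 2218 (2017); arXiv:1602.00061.
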